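\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}

\begin{document}

\title[A short proof of Vergara's theorem]{{\bf\Large A Short Proof of Vergara's Theorem on Unitarisable Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Vergara's theorem that a unitarisable group with the $M_d$-approximation property for every $d$ is amenable. A weighted shift and a quotient of Hilbert spaces take the place of Pisier's theory of similarity degree. In an independent section, we also shorten OpenAI's recent proof that the approximation property can be dropped.
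\end{abstract}

\maketitle

\section{{\bf Introduction}}

A representation $\pi$ of a discrete group $G$ on a Hilbert space is \textit{uniformly bounded} when
\begin{align*}
|\pi|=\sup_{t\in G}\|\pi(t)\|
\end{align*}
is finite, and \textit{unitarisable} when $S\pi(\,\cdot\,)S^{-1}$ is unitary for some bounded invertible operator $S$. The group itself is called \textit{unitarisable} when the first condition always implies the second. Amenable groups have this property \cite{Day,Dix}, and Dixmier asked in 1950 whether any others do.

To study this question, Pisier \cite{Pis} considered a decreasing chain of dual Banach spaces $M_d(G)$, $d\geq 1$, all containing the Fourier--Stieltjes algebra $B(G)$. Following Vergara \cite{Ver}, $G$ has the \textit{$M_d$-approximation property} ($M_d$-AP) when some net of finitely supported functions tends to $1$ in the weak* topology of $M_d(G)$. The case $d=2$ is the approximation property of Haagerup and Kraus \cite{HaaKra}. Our aim is to give a simpler proof of the main result of \cite{Ver}, stated there as Theorem 1.2.

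\begin{thm}[Vergara]\label{Thm_main}
A unitarisable group that has $M_d$-AP for every $d\geq 1$ is amenable.
\end{thm}

The original proof is a brief deduction from Pisier's theorem that a unitarisable group satisfies $M_d(G)=B(G)$ for some $d$; see \cite[Theorem 2.9]{Pis}. The difficulty lies in that theorem. It rests on the theory of similarity degree \cite{Pis2}, and hence on Haagerup tensor products and universal operator algebras.

A second route appeared in September 2026, when OpenAI \cite{OAI} answered Dixmier's question.

\begin{thm}[OpenAI]\label{Thm_OAI}
Every unitarisable group is amenable.
\end{thm}

Its proof builds a bounded non-inner cocycle from two ingredients: an assignment of the edges of a Cayley graph to their endpoints, obtained from Hall's theorem and compactness, and a system of random vectors. Alekseev \cite{Ale} gave a variant based on the max-flow min-cut theorem, a Khintchine inequality for free products, and residual finiteness.

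Our proof of Theorem \ref{Thm_main} uses no operator space theory, combinatorics or probability. We assemble the factorisations of a multiplier into a weighted shift, and force the shift to become a representation by passing to a quotient. A direct sum of these representations yields $\|\varphi\|_{B(G)}\leq d\,\|\varphi\|_{M_d(G)}$ for some $d$ and all $\varphi\in B(G)$. This inequality already suffices, so the equality $M_d(G)=B(G)$ is never needed. Apart from the basic dualities, we quote only two textbook theorems, due to Banach and to Hulanicki.

The closest earlier work is Pisier's. The statements of Lemma \ref{Lem_shift} and Proposition \ref{Prop_ineq} below are weak forms of his results, and the idea of treating the lengths $m\leq d$ and $m>d$ separately comes from the Key Lemma in \cite[\S 2]{Pis}, which draws on \cite{Pel} and \cite{BlePau}. Placing the factors of a product above the diagonal of a matrix is a familiar device, and our quotient is of the kind used for semi-invariant subspaces \cite{Sar} and for minimal realisations of formal series \cite{Fli}. What we contribute is the direct proof of these two statements, and the lifting argument that leads from them to amenability.

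That argument does use the $M_d$-AP. As a complement, we shorten the proof of Theorem \ref{Thm_OAI} as well. The strategy remains that of \cite{OAI}, but an explicit Green function replaces the matchings, flows and compactness arguments, and no reduction to countable groups is required.

\subsection{Organisation of the paper}
Section \ref{Sec_main} contains the definitions and the whole proof of Theorem \ref{Thm_main}. Section \ref{Sec_Dix} treats Theorem \ref{Thm_OAI}. Neither section relies on the other.

\section{{\bf Multipliers, shifts and amenability}}\label{Sec_main}

All groups are discrete, of arbitrary cardinality. We write $\C[G]$ for the finitely supported functions on $G$, and $\lambda$ for the left regular representation.

A function $\varphi:G\to\C$ lies in $M_d(G)$ when it has a factorisation
\begin{align}\label{fact}
\varphi(t_1\cdots t_d)=\xi_1(t_1)\cdots\xi_d(t_d),\quad\forall t_1,\ldots,t_d\in G,
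\end{align}
with Hilbert spaces $H_0=\C,H_1,\ldots,H_d=\C$ and bounded maps $\xi_i:G\to\mathcal{B}(H_i,H_{i-1})$. Its norm is the infimum of $\prod_i\sup_t\|\xi_i(t)\|$ over these factorisations. It lies in $B(G)$ when $\varphi=\langle\pi(\,\cdot\,)\xi,\eta\rangle$ with $\pi$ unitary, and its norm there is the infimum of $\|\xi\|\|\eta\|$. We have
\begin{align}\label{mono}
\|\varphi\|_{M_m(G)}\leq\|\varphi\|_{M_d(G)}\leq\|\varphi\|_{B(G)},\quad 1\leq m\leq d.
\end{align}
For the first inequality, set $t_{m+1}=\cdots=t_d=e$ in \eqref{fact}. For the second, expand $\pi(t_1\cdots t_d)$ as a product.

Under the pairing $\langle\varphi,g\rangle=\sum_t\varphi(t)g(t)$, the space $B(G)$ is the dual of the full C${}^*$-algebra $C^*(G)$; see \cite{Eym}. Likewise, $M_d(G)$ is isometrically the dual of the completion $X_d(G)$ of $\C[G]$ under
\begin{align*}
\|g\|_{X_d(G)}=\sup\left\{|\langle\varphi,g\rangle|\ :\ \|\varphi\|_{M_d(G)}\leq 1\right\};
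\end{align*}
see \cite[\S 3]{Pis}. This is an instance of the bipolar theorem: the unit ball of $M_d(G)$ is absolutely convex (take direct sums of factorisations) and closed under pointwise limits (take ultraproducts). The weak* topology in the definition of $M_d$-AP is $\sigma(M_d(G),X_d(G))$.

We begin with the only construction in the proof.

\begin{lem}\label{Lem_shift}
Suppose that $\|\varphi\|_{M_m(G)}\leq m$ for every $m\geq 1$. Then $\varphi=\langle\pi(\,\cdot\,)\xi,\eta\rangle$ for some representation $\pi$ and vectors $\xi,\eta$ with $|\pi|\leq 8$ and $\|\xi\|\|\eta\|\leq 8$.
\end{lem}
\begin{proof}
Since $m<2^m$, for each $m$ we can choose a factorisation of $\varphi$ of length $m$, and rescale it so that all its factors $\xi_{m,i}(t):H_{m,i}\to H_{m,i-1}$ have norm at most $2$. On the Hilbert space
\begin{align*}
K=\bigoplus_{m\geq 1}\bigoplus_{i=0}^m H_{m,i},
\end{align*}
let $\sigma(t)$ be the shift that maps $H_{m,i}$ to $H_{m,i-1}$ by $4\xi_{m,i}(t)$ for $i\geq 1$, and vanishes on $H_{m,0}$. Then $\|\sigma(t)\|\leq 8$. Let $u\in K$ have coordinate $2^{-m}$ in each $H_{m,m}=\C$, and let $v\in K$ have coordinate $2^{-m}$ in each $H_{m,0}=\C$, all other coordinates being zero. Both vectors have norm at most $1$. A product of $j$ shifts carries $H_{m,m}$ to $H_{m,0}$ only when $m=j$, and so
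\begin{align}\label{words}
\langle\sigma(t_1)\cdots\sigma(t_j)u,v\rangle=\varphi(t_1\cdots t_j),\quad\forall j\geq 1,\ \forall t_1,\ldots,t_j\in G.
\end{align}

We now impose the relations of $G$. Let $E$ be the closed span of the vectors $\sigma(t_1)\cdots\sigma(t_j)u$ with $j\geq 1$, and let $F\subset E$ be the closed span of the differences
\begin{align*}
\sigma(t_1)\cdots\sigma(t_j)u-\sigma(s_1)\cdots\sigma(s_k)u,\quad\text{where } j,k\geq 1\text{ and } t_1\cdots t_j=s_1\cdots s_k.
\end{align*}
Both spaces are invariant under $\sigma(t)$, which therefore induces an operator $\pi(t)$ of norm at most $8$ on the Hilbert space $E/F$. The class of $\sigma(t_1)\cdots\sigma(t_j)u$ depends only on $s=t_1\cdots t_j$; call it $x_s$. These classes span a dense subspace and $\pi(t)x_s=x_{ts}$, so $\pi$ is a representation.

By \eqref{words}, the functional $\langle\,\cdot\,,v\rangle$ vanishes on $F$. On $E/F$ it is thus given by a vector $\eta$ of norm at most $1$, and $\varphi(t)=\langle x_t,\eta\rangle=\langle\pi(t)x_e,\eta\rangle$. Finally, $\|x_e\|\leq\|\sigma(e)u\|\leq 8$.
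\end{proof}

\begin{prop}\label{Prop_ineq}
If $G$ is unitarisable, then there is $d\geq 2$ such that
\begin{align*}
\|\varphi\|_{B(G)}\leq d\,\|\varphi\|_{M_d(G)},\quad\forall\varphi\in B(G).
\end{align*}
\end{prop}
\begin{proof}
Otherwise, for each $d\geq 2$ there is $\varphi_d$ with $\|\varphi_d\|_{B(G)}=d$ and $\|\varphi_d\|_{M_d(G)}<1$. By \eqref{mono}, the norm $\|\varphi_d\|_{M_m(G)}$ is at most $1$ when $m\leq d$, and at most $d$ when $m>d$. In both cases it is at most $m$, so Lemma \ref{Lem_shift} gives $\varphi_d=\langle\pi_d(\,\cdot\,)\xi_d,\eta_d\rangle$. The representation $\pi=\bigoplus_d\pi_d$ satisfies $|\pi|\leq 8$, hence $S\pi(\,\cdot\,)S^{-1}$ is unitary for some $S$. The function $\varphi_d$ is its coefficient at the vectors $S\xi_d$ and $(S^{-1})^*\eta_d$. Therefore
\begin{align*}
d=\|\varphi_d\|_{B(G)}\leq 8\|S\|\|S^{-1}\|,\quad\forall d\geq 2,
\end{align*}
which is absurd.
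\end{proof}

To conclude, we use the following classical facts.
\begin{itemize}
\item (Banach) A bounded operator between Banach spaces is surjective if its adjoint is bounded below; see \cite[Theorem 4.13]{Rud}.
\item (Hulanicki) If the trivial representation vanishes on the kernel of $\lambda:C^*(G)\to\mathcal{B}(\ell_2(G))$, then $G$ is amenable; see \cite[Theorem 2.6.8]{BroOza}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Take $d$ from Proposition \ref{Prop_ineq}. By \eqref{mono}, $\|g\|_{C^*(G)}\leq\|g\|_{X_d(G)}$ for $g\in\C[G]$, which gives a contraction $J:X_d(G)\to C^*(G)$. Its adjoint is the inclusion $B(G)\to M_d(G)$, and this is bounded below by the choice of $d$. Thus $J$ is surjective.

Let $z\in C^*(G)$ satisfy $\lambda(z)=0$, and write $z=Jx$. Every $\varphi\in\C[G]$ equals $\langle\lambda(\,\cdot\,)\delta_e,\overline{\varphi}\rangle$, so
\begin{align*}
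\langle\varphi,x\rangle=\langle\varphi,z\rangle=\langle\lambda(z)\delta_e,\overline{\varphi}\rangle=0.
\end{align*}
By the $M_d$-AP, $1$ is a weak* limit of such functions, whence $\langle 1,z\rangle=\langle 1,x\rangle=0$. This says that the trivial representation vanishes at $z$. Hence $G$ is amenable.
\end{proof}

\section{{\bf Removing the approximation property}}\label{Sec_Dix}

Here we prove Theorem \ref{Thm_OAI}. The use of positive matrices as weights on edges, the Cauchy--Schwarz estimate and the Hilbert--Schmidt obstruction all come from \cite{OAI}; their scalar ancestors are in \cite{BozFen,EpsMon}. The main change is the next lemma, which orients the edges by means of the Green function, a classical source of superharmonic functions \cite[\S 7]{Woe}. We write $(\rho(s)f)(x)=f(xs)$ for $f\in\ell_2(G)$.

\begin{lem}\label{Lem_height}
Let $s_1,\ldots,s_n\in G$ be such that $P=\sum_i\rho(s_i)$ is self-adjoint, and let $r>\|P\|$. There is $h:G\to(0,\infty)$ such that, for every $x\in G$, each of the inequalities
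\begin{align*}
h(xs_i)\geq h(x),\qquad h(xs_i^{-1})\geq h(x)
\end{align*}
holds for at most $r$ indices $i$.
\end{lem}
\begin{proof}
Self-adjointness means that $(s_i^{-1})$ is a rearrangement of $(s_i)$. The function $h=\sum_{k\geq 0}r^{-k}P^k\delta_e$ is therefore strictly positive on the subgroup $\Gamma$ generated by the $s_i$, and it satisfies $Ph\leq rh$. Copy it from $\Gamma$ to each of the other left cosets by a left translation. Then
\begin{align*}
\sum_i h(xs_i^{-1})=\sum_i h(xs_i)\leq r\,h(x),\quad\forall x\in G,
\end{align*}
so at most $r$ terms of either sum can reach $h(x)$.
\end{proof}

Up to constants, the next statement is \cite[Lemma 3.1]{Ale}. We prove it with the net argument used in \cite{OAI}, applied to blocks of columns rather than single columns. The matrices that occur are then square, and the crudest union bound is enough.

\begin{lem}\label{Lem_matr}
For all integers $1\leq r\leq n$, there are $N\geq 1$ and positive semidefinite $N\times N$ matrices $a_1,\ldots,a_n$ such that $\Tr(a_i^2)\geq N/r$ for all $i$, and $\|\sum_{i\in I}a_i\|\leq 64$ whenever $|I|\leq r$.
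\end{lem}
\begin{proof}
Let $N=rn$ and $a_i=V_iV_i^*/N$, where $V_1,\ldots,V_n$ are $N\times n$ matrices whose entries are independent uniform signs. The $n$ diagonal entries of $V_i^*V_i/N$ equal $1$, so $\Tr(a_i^2)\geq n=N/r$.

By positivity, we need only consider $|I|=r$. Then $\sum_{i\in I}a_i=WW^*/N$ for an $N\times N$ matrix $W$ of independent signs. The unit sphere of $\R^N$ has a $\frac14$-net with at most $9^N$ points, and $\|W\|\leq 2\max\langle Wx,y\rangle$ over $x,y$ in this net; see \cite[\S 4.4]{Vsh}. Hoeffding's inequality gives $\mathbb{P}(\langle Wx,y\rangle>4\sqrt{N})\leq e^{-8N}$ for each such pair. So the probability that $\|W\|>8\sqrt{N}$ for some $I$ is at most $2^n81^Ne^{-8N}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_OAI}]
Let $G$ be non-amenable. By Kesten's criterion (see \cite[Theorem 2.6.8]{BroOza}), some finite symmetric set $\Sigma\subset G$ satisfies $\|\sum_{s\in\Sigma}\rho(s)\|<|\Sigma|$. Fix $k\geq 1$, and list the $n=|\Sigma|^k$ products of $k$ elements of $\Sigma$, with repetitions, as $s_1,\ldots,s_n$. Let $r$ be the least integer greater than $\|\sum_i\rho(s_i)\|$. Then $r\leq n$, and $n/r\to\infty$ as $k\to\infty$. Take $h$ and $a_1,\ldots,a_n$ from the two lemmas.

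We view $(x,i)\in G\times\{1,\ldots,n\}$ as an edge from $x$ to $xs_i$. For a set $F$ of edges, define a bounded operator on $\ell_2(G;\C^N)$ by
\begin{align*}
(A_F\xi)(x)=\sum_{i:\,(x,i)\in F}a_i\,\xi(xs_i).
\end{align*}
Denoting left translation on this space by $\lambda$, we have $\lambda(t)A_F\lambda(t)^{-1}=A_{tF}$. If at most $r$ edges of $F$ start at each vertex and at most $r$ end there, then
\begin{align}\label{CS}
|\langle A_F\xi,\eta\rangle|^2\leq\sum_{(x,i)\in F}\langle a_i\xi(xs_i),\xi(xs_i)\rangle\sum_{(x,i)\in F}\langle a_i\eta(x),\eta(x)\rangle\leq 64^2\|\xi\|^2\|\eta\|^2.
\end{align}
Let $E=\{(x,i):h(xs_i)\geq h(x)\}$ and $T_k=A_E$. At each vertex, at most $r$ edges of $E$ start, and at most $r$ edges outside $E$ end. The same holds for $tE$. Hence \eqref{CS} applies to both $E\setminus tE$ and $tE\setminus E$, and
\begin{align*}
\|[T_k,\lambda(t)]\|=\|A_E-A_{tE}\|\leq 128,\quad\forall t\in G.
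\end{align*}

Suppose that $T_k-B$ commutes with $\lambda(G)$ for some bounded operator $B$. Regard operators as matrices of $N\times N$ blocks indexed by $G$. Let $Q$ be the set of $s\in G$ with $h(s)<h(e)$ and $h(s^{-1})<h(e)$; it contains $s_i$ for at least $n-2r$ indices. For $s\in Q$,
\begin{align*}
\sum_{i:\,s_i=s}a_i=T_k(s^{-1},e)-T_k(e,s)=B(s^{-1},e)-B(e,s).
\end{align*}
A block row or column of $B$ has squared Hilbert--Schmidt norm at most $N\|B\|^2$. Since $\Tr(a_ia_j)\geq 0$, summing squared Hilbert--Schmidt norms over $s\in Q$ gives
\begin{align}\label{far}
(n-2r)N/r\leq 4N\|B\|^2.
\end{align}

Now let $k$ vary. On the direct sum $H$ of the spaces above, put $U(t)=\bigoplus_k\lambda(t)$ and $D(t)=\bigoplus_k[T_k,\lambda(t)]$. Then
\begin{align*}
\pi(t)=\begin{pmatrix}U(t)&D(t)\\0&U(t)\end{pmatrix}
\end{align*}
is a uniformly bounded representation on $H\oplus H$. If it were unitarisable, the invariant subspace $H\oplus 0$ would be the range of a bounded projection $\left(\begin{smallmatrix}1&-R\\0&0\end{smallmatrix}\right)$ commuting with $\pi$, which means that $D(t)=[R,U(t)]$. We could then take the $k$-th diagonal block of $R$ as $B$ in \eqref{far}, and obtain $n/r\leq 2+4\|R\|^2$ for every $k$. As $n/r\to\infty$, the group $G$ is not unitarisable.
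\end{proof}

\end{document}
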